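\documentclass[onecolumn,amsmath,amssymb,aps]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\begin{document}
\title{Exponentially flat Landau levels for Raman-dressed neutral atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laser dressing can make neutral atoms move like charges in a magnetic field\cite{Lin09}. Quantum Hall physics also requires a Landau level, a topological band so narrow that interactions dominate the motion. In the original Raman scheme the vector potential is bounded, and the field is only approximately uniform over a finite strip. Optical flux lattices\cite{Cooper11,CD11,JS12} cover the whole plane, and their lowest band can become flat in the limit of many internal states\cite{CD13} or of infinite intensity\cite{ND25,SC25,BBJ26}. For two states and finite intensity, claims of flatness have rested on numerics and variational estimates. Here we prove that two internal states, in static light of fixed wavelength and fixed strength, can have a lowest band of width at most $CE_L\exp(-cE_L/\hbar\omega_c)$ for every sufficiently weak synthetic field. In this bound $E_L$ is the recoil energy, $\omega_c$ is the cyclotron frequency, and $c,C$ are positive constants. The band has unit Chern number, a gap close to $\hbar\omega_c$ and nearly ideal quantum geometry, and no adiabatic approximation is made. We also prove that, apart from the constants, no periodic coupling of bounded strength with the same Raman period can give a narrower level.
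\end{abstract}

\maketitle

A particle of charge $q$ and mass $m$ in the vector potential ${\bf A}=By\,\hat x$ has the Hamiltonian $[(\hbar k_x-qBy)^2+\hbar^2k_y^2]/2m$. Each $k_x$ labels a harmonic oscillator in $y$, and all of these oscillators have the same spectrum. The lowest level therefore has zero width, holds one state per flux quantum, and lies $\hbar\omega_c=\hbar qB/m$ below the next. For quantum Hall applications, a basic measure of a synthetic field is how small it makes the ratio of this width to this gap.

Lin {\it et al.}\cite{Lin09} obtained a synthetic vector potential from the minimum of a Raman-dressed dispersion relation, $q^*A_x^*=\hbar k_{\rm min}$, and made it depend on $y$ with a detuning gradient. Two features separate that system from the Landau problem. First, $|k_{\rm min}|$ cannot exceed the Raman momentum transfer $2k_L$, so the flux grows only with the length of the sample. Second, the field, the effective mass and an accompanying scalar potential\cite{Spielman09} vary with $y$, so that different orbits have different energies.

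Optical flux lattices\cite{Cooper11,CD11,JS12} remove the first limitation, and much work has addressed the second. Cooper and Dalibard\cite{CD13} approach a Landau level by increasing the number of internal states. With two states, Nascimbene and Dalibard\cite{ND25} compute a width of about $0.10\,\hbar\omega_c$ at a coupling of $100\,\hbar\omega_c$. Sommer and Cooper\cite{SC25} found dark-state lattices whose adiabatic Hamiltonian has the Aharonov--Casher form\cite{AC79}, and hence a flat band at infinite intensity. Burba {\it et al.}\cite{BBJ26} showed numerically that finite intensity broadens such bands, and that a second imperfection can cancel much of the broadening. Exponentially narrow bands have been proved to occur in deep two-component lattices, but those bands are topologically trivial\cite{BY24}.

The closest precedent is another part of ref.~\cite{SC25}, from which we take the idea of flattening a Chern band with a scalar potential. Sommer and Cooper estimate that the width falls exponentially with the number of tuned harmonics. Their estimate uses ideal trial wave functions, and they point out that it is reliable only if the true band is comparably close to ideal. We know of no earlier proof that the lowest Chern band of a two-state atom can be made arbitrarily flat at fixed intensity and wavelength. The construction below gives such a proof, with the optimal rate, and does not require the band to be ideal.

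We measure momentum in units of $2\hbar k_L$, length in units of $1/2k_L$, and energy in units of $4E_L$, where $E_L=\hbar^2k_L^2/2m$. The dimensionless field is $\beta=q^*B^*/4\hbar k_L^2$, so that $\hbar\omega_c=2\beta$. Two Raman couplings with opposite momentum transfers along $\hat x$ connect the states $|{\uparrow}\rangle$ and $|{\downarrow}\rangle$:
\begin{equation}
{\cal H}=-\nabla^2+u+\delta\,\sigma_z-\left[(a\,e^{-ix}+b\,e^{ix})\,|{\downarrow}\rangle\langle{\uparrow}|+{\rm H.c.}\right].
\label{H}
\end{equation}
The amplitudes $a,b$, the detuning term $\delta$ and the scalar potential $u$ are real functions of $Y=\beta y$ with period 2. The symmetries are translation by $L_y=2/\beta$ along $\hat y$, and translation by $\pi$ along $\hat x$ combined with $\sigma_z$. The unit cell has area $2\pi/\beta$, so each band holds one state per flux quantum.

Write the wave function as $\sum_n\psi_n(y)\,e^{i(k-n)x}|s_n\rangle$, with $s_n={\uparrow}$ for even $n$ and $s_n={\downarrow}$ for odd $n$. The quasimomentum $k$ is conserved and defined modulo 2. At fixed $k$,
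\begin{equation}
H(k)=-\beta^2\partial_Y^2+M(k,Y)+u(Y),\qquad
(M\psi)_n=\left[(k-n)^2+(-1)^n\delta\right]\psi_n-t_n\psi_{n+1}-t_{n-1}\psi_{n-1},
\label{ladder}
\end{equation}
where $t_n=a$ for even $n$ and $t_n=b$ for odd $n$. The lowest eigenvalue $\lambda(k,Y)$ of $M$ is the dressed dispersion relation. To move its minimum without bound, we use the two couplings in turn:
\begin{equation}
a=\tfrac R2(\rho+\sin\theta),\qquad b=\tfrac R2(\rho-\sin\theta),\qquad
\delta=-(R-\tfrac12)\cos\theta,\qquad \rho=\sqrt{\epsilon^2+\sin^2\theta}.
\label{path}
\end{equation}
This is a Rice--Mele pump\cite{RM82,Thouless83} on the momentum ladder, and the resulting coupling is a stretched relative of the square flux lattice\cite{Cooper11}. The parameter $R\ge1$ sets the peak Rabi frequency, $\hbar\Omega_R\approx8RE_L$. For $R=1$ this is comparable to the couplings in ref.~\cite{Lin09}.

\begin{proposition}[Uniform field]\label{P1}
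Fix $R\ge1$ and a sufficiently small $\epsilon>0$. There is a real-analytic function $\theta(Y)$, with $\theta(Y+2)=\theta(Y)+2\pi$, such that for every real $Y$ the minimum of $\lambda(k,Y)$ is attained exactly at $k\in Y+2\mathbb Z$. The eigenvalue is simple there, and $\alpha(Y)=\frac12\partial_k^2\lambda(Y,Y)$ satisfies $1-0.3/R\le\sqrt\alpha\le1$.
\end{proposition}

Thus $k_{\rm min}=\beta y$, and the synthetic field as defined in ref.~\cite{Lin09} is exactly uniform over the whole plane. (This field is coarse-grained over the Raman period; the local Berry curvature of a periodic two-state texture must vanish somewhere\cite{Cooper11}.) A uniform field is not enough for a flat band. The orbit energies still vary through $\lambda_0(Y)=\lambda(Y,Y)$, through the effective mass $m^*=m/\alpha$, and through anharmonic and non-adiabatic corrections at every order in $\beta$. Our main result is that the single function $u$ can cancel all of these to exponential accuracy.

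\begin{theorem}[Flat Landau level]\label{T2}
Fix $R\ge1$. There are constants $\beta_0,c,C>0$ with the following property. For every $0<\beta\le\beta_0$ one can choose $a,b,\delta,u$ as trigonometric polynomials, with wave numbers at most $1/2$ along $\hat y$, so that the potential in Eq.~(\ref{H}) has norm at most $2R$ and the lowest band of ${\cal H}$ obeys:

(i) Its width is at most $Ce^{-c/\beta}$.

(ii) The gap above it is at least $(1-1/(3R))\,\hbar\omega_c$.

(iii) Its Chern number is $\pm1$. Throughout the Brillouin zone, its Berry curvature ${\cal F}$ and quantum metric $g$ satisfy
\[
\big|\,\beta|{\cal F}|-1\big|\le C\sqrt\beta,\qquad {\rm tr}\,g\le(1+0.07/R^2)\,|{\cal F}|.
\]
\end{theorem}

An ideal band has ${\rm tr}\,g=|{\cal F}|$, the smallest possible value\cite{Roy14}. The profiles $a,b,\delta$ in the theorem are Fourier truncations of those in Proposition~\ref{P1}. The scalar potential comes from an explicit iteration, and begins
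\begin{equation}
u(Y)=-\lambda_0(Y)-\beta\sqrt{\alpha(Y)}+O(\beta^2).
\label{ulead}
\end{equation}
Every momentum transfer is at most $\sqrt5\,\hbar k_L$. This is below the $2\sqrt2\,\hbar k_L$ available from counter-propagating beams at the wavelength of ref.~\cite{Lin09}, so no subwavelength pattern is needed. At fixed intensity, a width-to-gap ratio $f\ll1$ is reached with $\beta$ of order $1/\ln(1/f)$: the flux density falls only logarithmically with the flatness demanded.

The difficulty is that one function of $Y$ must correct all orbits at once, although the orbits overlap. Subtracting the residual dispersion directly amounts to undoing a Gaussian average, which is unstable. We instead work with the logarithmic derivative of the wave function, treat $Y$ as a parameter, and choose $u(Y)$ to make a certain function of $k$ a perfect square. Each step then costs only one derivative per power of $\beta$, and can be repeated of order $1/\beta$ times (see Methods). Iteration on shrinking complex domains is borrowed from averaging theory\cite{Neishtadt84}, and the trial states are of analytic WKB type\cite{Sjostrand82}.

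The rate in Theorem~\ref{T2} cannot be improved by choosing other profiles or by adding a fixed number of internal states.

\begin{theorem}[Lower bound]\label{T3}
Let $U(x,y)$ be a Hermitian $N\times N$ potential with period $2\pi$ in $x$ and any period in $y$. Suppose that $\|U-E\|\le U_0$, and that $[E-\Delta,E+\Delta]$ contains complete bands of $-\nabla^2+U$ holding $n>0$ states per unit area. Then $\Delta\ge c'e^{-C'/n}$, where $c',C'>0$ depend only on $N$ and $U_0$.
\end{theorem}

A Landau level has $n=\beta/2\pi$. Within this class of couplings, with $U_0\ge2R+1$ fixed, the smallest attainable width is therefore $\exp[-\Theta(E_L/\hbar\omega_c)]$. The proof combines Thomas's complex quasimomentum\cite{Thomas73} with a subharmonicity argument in the spirit of Craig and Simon\cite{CS83}.

These are theorems about the single-particle Hamiltonian (\ref{H}), which neglects photon scattering. We have not evaluated $c$, $C$ or $\beta_0$, and so do not claim a narrower band than existing numerical designs at any particular field. The flux density is lower than that of a wavelength-scale flux lattice by a factor of order $\beta$. An error of size $e$ in the applied potential can also add up to $2e$ to the width.

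In conclusion, a second Raman coupling and a shaped scalar potential turn the bounded, approximately uniform field of Lin {\it et al.} into a uniform field on the whole plane, with an exponentially narrow lowest Landau level. Neither infinite intensity nor a growing number of internal states is required, and the exponent is optimal up to a constant for a fixed Raman period.

\begin{center}{\bf Methods}\end{center}

In the proof of Theorem~\ref{T2}, $c$ and $C$ denote positive constants that may depend on $R$ and $\epsilon$, but not on $\beta$ or the quasimomenta. We use analytic perturbation theory for isolated simple eigenvalues\cite{Kato} and the min--max principle.

\subsection{Dressed state dispersion}
We prove Proposition~\ref{P1}. Let $(\tau\psi)_n=\psi_{n-1}$. The ladder has three symmetries:
\begin{itemize}
\item $\tau M(k;a,b,\delta)\tau^{-1}=M(k+1;b,a,-\delta)$.
\item The reflection $n\to-n$ maps $M(k;a,b,\delta)$ to $M(-k;b,a,\delta)$.
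\item The sign of $a$ or of $b$ can be reversed by changing signs of the $\psi_n$.
\end{itemize}
Call $(a,b,\delta)$ regular if $\lambda$ has exactly one minimizing point $k_*$ modulo 2, at which it is simple and $\partial_k^2\lambda>0$. Perturbation theory near $k_*$ and continuity elsewhere show that the regular set is open. By the implicit function theorem, $k_*$ and $\alpha$ are locally analytic on it.

First take $\epsilon=0$ and $0\le\theta\le\pi$. Then $b=0$, and $M$ splits into blocks $\{2j,2j+1\}$. Put $k=\kappa_0+t$ with $\kappa_0=(1-\cos\theta)/2$. The block $\{0,1\}$ has eigenvalues
\[
\lambda_\pm(t)=t^2-t\cos\theta+\tfrac14(1+\cos^2\theta)\pm\sqrt{R^2-2Rt\cos\theta+t^2}.
\]
The square root is at most $R-t\cos\theta+t^2/2R$, so
\[
\lambda_-(t)\ge\lambda_-(0)+\left(1-\frac1{2R}\right)t^2 .
\]
The other blocks follow from $t\to t-2j$, and $\lambda_+(0)=\lambda_-(0)+2R$. Hence these parameters are regular, including the endpoints, with $k_*=\kappa_0$ and $\alpha\ge1-1/(2R)$. The shift $\theta\to\theta+\pi$ maps $(a,b,\delta)$ to $(b,a,-\delta)$. The first symmetry therefore extends the result to all $\theta$, with $\kappa_0(\theta+\pi)=\kappa_0(\theta)+1$.

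As $\epsilon\to0$, the loop (\ref{path}) converges uniformly to this compact regular loop. For small $\epsilon$ it is therefore regular. Its minimizer is an analytic function $\kappa(\theta)$ close to $\kappa_0$, with $\kappa(\theta+\pi)=\kappa(\theta)+1$. Since $\sqrt{1-1/(2R)}>1-0.3/R$, the lower bound on $\sqrt\alpha$ holds for small $\epsilon$. The upper bound holds because $\lambda-k^2$ is an infimum of affine functions of $k$, and so is concave.

It remains to show that $d\kappa/d\theta>0$. Near $(0,0,\frac12-R)$, the branch of $k_*$ close to zero is even in $a$, even in $b$, and odd under $a\leftrightarrow b$. Thus $k_*=(a^2-b^2)F(a,b,\delta)$ with $F$ analytic. The solution at $\epsilon=0$ gives $F(0,0,\frac12-R)=1/4R^2$. On the loop,
\[
a^2-b^2=R^2\rho\sin\theta,\qquad \frac{d}{d\theta}(\rho\sin\theta)=\cos\theta\left(\rho+\frac{\sin^2\theta}{\rho}\right),
\]
and the $\theta$-derivatives of $a,b,\delta$ are bounded by $R$. Consequently, for some $\theta_0>0$ and a constant $C_0$ independent of $\epsilon$,
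\[
\frac{d\kappa}{d\theta}\ge R^2\rho\,\left(F\cos\theta-C_0|\sin\theta|\right)>0\qquad(|\theta|\le\theta_0,\ 0<\epsilon\le\theta_0).
\]
On $[\theta_0,\pi-\theta_0]$ the loop converges together with its derivative, so $d\kappa/d\theta\to\frac12\sin\theta>0$ uniformly. These two intervals cover a period of $d\kappa/d\theta$. The inverse function $\theta(Y)=\kappa^{-1}(Y)$ has the required properties. We now fix $\epsilon$.

\subsection{Construction of the scalar potential}
Consider the complex domains
\[
D_r=\{(k,Y):\ |{\rm Im}\,Y|<r,\ |k-Y|<r\}.
\]
A prime denotes $\partial_Y$ at fixed $k$. For real arguments, let $\chi_0$ be the normalized ground state of $M$ with positive components, which exists because $a,b>0$. The shift $(k,Y)\to(k+2,Y+2)$ conjugates $M$ by the unitary $\tau^2$, and the real line $k=Y$ is compact modulo this shift. Proposition~\ref{P1} therefore gives an $r_0\in(0,1)$ such that the following objects are holomorphic and bounded on $D_{2r_0}$:
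\begin{itemize}
\item the profiles $a,b,\delta$, the eigenvalue $\lambda$, and the eigenvector $\chi_0$, with $\chi_0^T\chi_0=1$;
\item the projector $\Pi=\chi_0\chi_0^T$ and the reduced resolvent $G$, with $(M-\lambda)G=1-\Pi$ and $\chi_0^TG=0$;
\item a function $w_0$ with $w_0^2=\lambda-\lambda_0(Y)$, such that $w_0/(Y-k)$ is bounded away from zero, is positive for real arguments, and equals $\sqrt{\alpha(Y)}$ at $k=Y$.
\end{itemize}

We seek zero modes of the form $e^{-S/\beta}\chi$, where $S(k,Y)=\int_k^Yw(k,Y_1)\,dY_1$. Direct differentiation gives
\begin{equation}
H(k)\,e^{-S/\beta}\chi=e^{-S/\beta}{\cal R},\qquad
{\cal R}=(M+u-w^2)\chi+f,\qquad
f=\beta(w'\chi+2w\chi')-\beta^2\chi''.
\label{res}
\end{equation}
Write $w=w_0+v$ and $\chi=\chi_0+\xi$, with $\chi_0^T\xi=0$. For the pair $X=(v,\xi)$, use the norm
\[
\|X\|_r=\sup_{D_r}\big(|v|+\|\xi\|+\|(M-\lambda)\xi\|\big).
\]
Define the division operator
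\[
({\cal D}F)(k,Y)=\frac{F(k,Y)-F(Y,Y)}{2w_0(k,Y)}.
\]
The Schwarz lemma in $k$, at fixed $Y$, shows that $\sup_{D_r}|{\cal D}F|\le C\sup_{D_r}|F|$ for $r_0/2\le r\le r_0$. It is essential that this step does not shrink the domain.

Set $\eta=\chi_0^Tf$. We define a map $\Phi(X)=(v^+,\xi^+)$ and a potential $u$ by
\begin{equation}
v^+={\cal D}(\eta-v^2),\qquad \xi^+=G(\eta\xi-f),\qquad
u(Y)=-\lambda_0(Y)-(\eta-v^2)\big|_{k=Y}.
\label{iter}
\end{equation}
These definitions imply
\[
w^2-u=\lambda+\eta+2w_0(v-v^+),\qquad (M-\lambda)\xi^+=\eta\chi-f.
\]
Substituting in Eq.~(\ref{res}) gives the exact identity
\begin{equation}
{\cal R}=(M-\lambda)(\xi-\xi^+)-2w_0(v-v^+)\chi .
\label{ident}
\end{equation}
An approximate fixed point of $\Phi$ thus gives approximate zero modes for every $k$, with the same $u$.

Let $\Lambda\ge1$, $\beta\le1/\Lambda$ and $r_0/2+\Lambda\beta\le r\le r_0$. Suppose that $\|X\|_r,\|\tilde X\|_r\le1/\Lambda$. By Cauchy's inequality, on passing from $D_r$ to $D_{r-\Lambda\beta}$ the operators $\beta\partial_Y$ and $\beta^2\partial_Y^2$ have norms at most $1/\Lambda$ and $2/\Lambda^2$. Every term of $f$ is at most bilinear in $(v,\xi)$. Each contains either one of these operators acting on $v$ or $\xi$, or a factor $\beta$ times a derivative of $w_0$ or $\chi_0$. Hence, on $D_{r-\Lambda\beta}$,
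\[
\|f[X]\|\le C/\Lambda,\qquad \|f[X]-f[\tilde X]\|\le(C/\Lambda)\|X-\tilde X\|_r ,
\]
and the same bounds hold for $\eta$. The terms $v^2$ and $\eta\xi$ are products of two factors of size $O(1/\Lambda)$. Since ${\cal D}$, $G$ and $(M-\lambda)G$ are bounded,
\begin{equation}
\|\Phi(X)-\Phi(\tilde X)\|_{r-\Lambda\beta}\le\frac{C_1}{\Lambda}\|X-\tilde X\|_r,\qquad
\|\Phi(0)\|_{r_0}\le C_2\beta,
\label{contr}
\end{equation}
where $C_1\ge1$ and $C_2\ge1$ are independent of $\Lambda$ and $\beta$.

Fix $\Lambda=2C_1$, and take $\beta$ small enough that $2C_2\beta\le1/\Lambda$. Put $X_0=0$, $X_{j+1}=\Phi(X_j)$ and $r_j=r_0-j\Lambda\beta$. Induction with Eq.~(\ref{contr}) gives
\[
\|X_j\|_{r_j}\le2C_2\beta,\qquad \|X_{j+1}-X_j\|_{r_{j+1}}\le2^{-j}C_2\beta
\]
for $0\le j\le J=\lfloor r_0/(2\Lambda\beta)\rfloor-1$. We take $X=X_J$ and define $u$ by Eq.~(\ref{iter}). Equation~(\ref{ident}) then yields
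\begin{equation}
\|X\|_{r_0/2}\le C\beta,\qquad \sup_{D_{r_0/2}}\|{\cal R}\|\le Ce^{-c/\beta}.
\label{small}
\end{equation}

The map $\Phi$ preserves reality for real arguments. It also preserves the relations $v(k+2,Y+2)=v(k,Y)$ and $\xi(k+2,Y+2)=\tau^2\xi(k,Y)$. So $u$ is real and has period 2. It is holomorphic and bounded on $|{\rm Im}\,Y|<r_0/2$, uniformly in $\beta$. On $D_{r_0/4}$ the first two derivatives of $v$ and $\xi$ are $O(\beta)$. Hence $\eta|_{k=Y}=\beta\sqrt\alpha+O(\beta^2)$, which proves Eq.~(\ref{ulead}).

Finally, we discard from $a,b,\delta,u$ all harmonics $e^{i\pi jY}$ with $\pi|j|\beta>1/2$. By analyticity this changes the potential by at most $Ce^{-c/\beta}$ in norm. Before truncation the spin-dependent part has norm at most $R\sqrt{1+\epsilon^2}$. Also, $\lambda_0\to\frac14(1+\cos^2\theta)-R$ uniformly as $\epsilon\to0$. The total norm is therefore at most $2R$, provided $\epsilon$ was chosen small and $\beta$ is small.

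\subsection{Band width and gap}
Let $\zeta$ be a smooth real cutoff, equal to 1 on $[-r_0/8,r_0/8]$ and supported in $(-r_0/4,r_0/4)$. For real $k$, let $\psi_k$ be the function $\zeta(Y-k)\,e^{-S/\beta}\chi$, normalized in $L^2(dy)$. On its support,
\begin{equation}
c(Y-k)^2-C\beta\le S\le C(Y-k)^2+C\beta .
\label{Sbound}
\end{equation}
The normalization therefore contributes only a power of $\beta$, and the terms containing derivatives of $\zeta$ are exponentially small. Combining this with Eq.~(\ref{small}), and with Cauchy's inequality for $\partial_k{\cal R}$, we obtain
\begin{equation}
\|H(k)\psi_k\|+\|\partial_k(H(k)\psi_k)\|\le Ce^{-c/\beta}.
\label{quasi}
\end{equation}
This holds both before and after the Fourier truncation.

Let $p$ be the quasimomentum along $\hat y$. The Bloch Hamiltonian is $h(k,p)=(-i\partial_y+p)^2+M+u$, acting on functions of period $L_y$. Denote its eigenvalues by $E_0\le E_1\le\dots$. The trial state
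\[
\phi_{k,p}(y)=\sum_je^{-ip(y-jL_y)}\psi_k(y-jL_y)
\]
is a sum of terms with disjoint supports. It has unit norm on one period, and $\|h\phi_{k,p}\|\le Ce^{-c/\beta}$. So $h$ has an eigenvalue within $Ce^{-c/\beta}$ of zero. To identify it as $E_0$, we prove
\begin{equation}
E_1(k,p)\ge2\beta\sqrt{\alpha(k)}-C\beta^{6/5}.
\label{E1}
\end{equation}
It suffices to do so before truncation. We use the standard localization argument\cite{Simon83}.

Let ${\cal E}$ be the quadratic form of $H(k)$ on $|Y-k|\le1$, with the Bloch boundary condition. Choose smooth functions with $j_1^2+j_2^2=1$ and $|j_i'|\le C\beta^{-2/5}$, where $j_1=1$ for $|Y-k|\le\beta^{2/5}$ and $j_1=0$ for $|Y-k|\ge2\beta^{2/5}$. Then
\[
{\cal E}(\psi)=\sum_i\left[{\cal E}(j_i\psi)-\beta^2\|j_i'\psi\|^2\right]
\ge{\cal E}(j_1\psi)+{\cal E}(j_2\psi)-C\beta^{6/5}\|\psi\|^2 .
\]
Proposition~\ref{P1} and compactness give $\lambda-\lambda_0\ge c(Y-k)^2$ for $|Y-k|\le1$. On the support of $j_2$, Eq.~(\ref{ulead}) then gives $M+u\ge c\beta^{4/5}-C\beta\ge2\beta$.

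On the support of $j_1$, the gap of $M$ exceeds $\beta^{4/5}$, so $M\ge\lambda+\beta^{4/5}(1-\Pi)$. Taylor expansion about $Y=k$ yields
\[
M+u\ge\alpha(k)(Y-k)^2-\beta\sqrt{\alpha(k)}+\beta^{4/5}\left[1-\Pi(k,k)\right]-C\beta^{6/5}.
\]
Add $-\beta^2\partial_Y^2$ to the first three terms on the right. The result is a harmonic oscillator on the line, with a simple eigenvalue 0 and, for small $\beta$, no other spectrum below $2\beta\sqrt{\alpha(k)}$. Requiring $j_1\psi$ to be orthogonal to its ground state is one linear condition on $\psi$. The min--max principle now gives Eq.~(\ref{E1}).

It follows that $|E_0(k,p)|\le Ce^{-c/\beta}$ for all $k$ and $p$, which is (i). Since $\sqrt\alpha\ge1-0.3/R$, statement (ii) follows for small $\beta$.

\subsection{Quantum geometry}
Take $0\le k\le2$ and $0\le p\le\pi\beta$. Let $P$ be the projector on the ground state of $h$, and put
\[
{\cal G}=\frac1{2\pi i}\oint_{|z|=\beta/2}(h-z)^{-1}\frac{dz}{z}.
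\]
This operator vanishes on the ground state and inverts $h$ on its complement, so $P\phi_{k,p}=\phi_{k,p}-{\cal G}h\phi_{k,p}$. The resolvent is $O(1/\beta)$ on the contour, and $\partial_kh$ and $\partial_ph$ are $h$-bounded uniformly in $\beta$. Thus ${\cal G}$ and its first derivatives are bounded by a power of $1/\beta$. Differentiating $h\phi_{k,p}$ in $p$ costs a factor $O(1/\beta)$. By Eq.~(\ref{quasi}), the true Bloch state and its first derivatives are exponentially close to those of $\phi_{k,p}$, and we may compute the geometry from the latter.

Put $s=(Y-k)/\sqrt\beta$ and $\alpha=\alpha(k)$. On the support of $\psi_k$,
\[
S/\beta=\tfrac12\sqrt\alpha\,s^2+O\big(\sqrt\beta\,(|s|+|s|^3)\big),\qquad
-\partial_kS/\beta=\sqrt{\alpha/\beta}\;s+O(1+s^2),
\]
and $\chi=\chi_0(k,k)+O(\sqrt\beta\,(1+|s|))$. With Eq.~(\ref{Sbound}), these give $\langle s\rangle=O(\sqrt\beta)$ and $\langle s^2\rangle=1/(2\sqrt\alpha)+O(\sqrt\beta)$ in the state $\psi_k$. After removing components along the state itself, and up to errors of norm $O(1)$, $\partial_k$ multiplies $\psi_k$ by $\sqrt{\alpha/\beta}\,s$ and $\partial_p$ multiplies it by $-is/\sqrt\beta$.

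The metric is the real part of $\langle\partial_i\phi|(1-P)|\partial_j\phi\rangle$, and $|{\cal F}|$ is twice the modulus of its off-diagonal imaginary part. With relative errors $O(\sqrt\beta)$,
\[
g_{xx}=\frac{\sqrt\alpha}{2\beta},\qquad g_{yy}=\frac1{2\beta\sqrt\alpha},\qquad|{\cal F}|=\frac1\beta .
\]
The Brillouin zone has area $2\pi\beta$ and ${\cal F}$ has constant sign. The Chern number is thus an integer of modulus $1+O(\sqrt\beta)$, and so equals $\pm1$. Finally,
\[
\frac{{\rm tr}\,g}{|{\cal F}|}-1=\frac{(1-\sqrt\alpha)^2}{2\sqrt\alpha}+O(\sqrt\beta)\le\frac{0.09}{1.4R^2}+O(\sqrt\beta).
\]
This proves (iii) for small $\beta$ and completes the proof of Theorem~\ref{T2}.

\subsection{Lower bound on the width}
We prove Theorem~\ref{T3}. Constants here depend only on $N$ and $U_0$. Replacing the period $L_y$ by a multiple, we may assume $L_y\ge1$. Every Bloch Hamiltonian then has at least ${\cal N}=2\pi L_yn$ eigenvalues in $[E-\Delta,E+\Delta]$. For complex $k$, consider
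\[
K(k)=(p_x+k)^2+p_y^2+U-E
\]
on periodic functions, where $p_x\in\mathbb Z$ and $p_y\in(2\pi/L_y)\mathbb Z$.

Put $r_1=2U_0+4$ and $\mu=r_1^2+U_0+1$. Let $Q$ project on plane waves with $p_x^2+p_y^2\le2\mu$. Its rank $d$ is at most $CL_y$. For $|k|\le r_1$ we have ${\rm Re}\,(p_x+k)^2\ge p_x^2/2-r_1^2$. Hence $K_\mu=K+\mu Q$ has real part at least 1, and $\|K_\mu^{-1}\|\le1$. The $d\times d$ matrix
\[
T(k)=1-\mu\,QK_\mu^{-1}Q
\]
is holomorphic in this disc, and $|\det T|\le(1+\mu)^d$.

At $k_1=\frac12+i(U_0+1)$, the imaginary part of $(p_x+k_1)^2$ has modulus at least $U_0+1$. So $\|K(k_1)^{-1}\|\le1$. The resolvent identity gives $T^{-1}=1+\mu QK^{-1}Q$, and therefore $|\det T(k_1)|\ge(1+\mu)^{-d}$.

We may assume $\Delta\le1/(2\mu)$, since otherwise the claim is immediate. For real $k\in[-1,1]$ there is an ${\cal N}$-dimensional space on which $\|K\psi\|\le\Delta\|\psi\|$. On this space, the identity $\psi=\mu K_\mu^{-1}Q\psi+K_\mu^{-1}K\psi$ implies
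\[
\|\psi\|\le2\mu\|Q\psi\|,\qquad
\|TQ\psi\|=\|QK_\mu^{-1}K\psi\|\le2\mu\Delta\|Q\psi\|.
\]
Thus $T$ has ${\cal N}$ singular values at most $2\mu\Delta$, and $|\det T|\le(2\mu\Delta)^{\cal N}(1+\mu)^d$ on $[-1,1]$.

The two-constants theorem\cite{Ransford} states that a holomorphic function bounded by $B$ on a disc, and by $\gamma B$ on a segment inside it ($\gamma\le1$), is bounded by $\gamma^\omega B$ at any other point. Here $\omega>0$ is the harmonic measure of the segment seen from that point. At $k_1$, $\omega$ depends only on $U_0$, and we obtain
\[
(1+\mu)^{-d}\le(2\mu\Delta)^{\omega{\cal N}}(1+\mu)^d .
\]
Since $d/{\cal N}\le C/n$, this gives $\Delta\ge(2\mu)^{-1}e^{-C'/n}$, as claimed.

\end{document}
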